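\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\us}{u^{\sharp}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Monge-Amp\`ere mass and integrability at infinity]{Monge-Amp\`ere mass and integrability at infinity of plurisubharmonic functions}
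\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a plurisubharmonic function of logarithmic growth in $\C^n$ and let $\us(z)$ be its maximum on the unit ball centered at $z$. We prove that the total Monge-Amp\`ere mass of $\us$, divided by $n!$, is at least the dimension of the space of polynomials that are square integrable at infinity against $e^{-2u}$, and at most the dimension of the space of polynomials dominated by $e^{\us}$. Both bounds are sharp. They give a Demailly type inequality for the log canonical threshold at infinity, previously available only for a class of toric functions. The proof uses reduction modulo $p$. We also answer the questions of Bivi\`a-Ausina and Rashkovskii on the set of integrability exponents at infinity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\cL$ be the class of plurisubharmonic (psh) functions $u\not\equiv-\infty$ in $\C^n$ whose type
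$\sigma_u:=\limsup_{z\to\infty}u(z)/\log|z|$ is finite. We study the set
$$
I(u):=\{c>0,\ e^{-2cu}\text{ is integrable outside some compact set}\}
$$
and its infimum $c_\infty(u)$, the \emph{log canonical threshold at infinity} of Bivi\`a-Ausina and Rashkovskii \cite{BR26}. The basic example is $\Lambda(z):=\frac12\log(1+|z|^2)$, for which $I(\Lambda)=(n,+\infty)$. When $u$ is locally bounded we write
$$
m(u):=\int_{\C^n}(dd^cu)^n,\qquad\text{normalized by } m(\Lambda)=1 .
$$

At an isolated singularity, the log canonical threshold $c$ and the residual Monge-Amp\`ere mass $e$ satisfy $c^ne\ge n^n$ \cite{dFEM04,Dem09}. The situation at infinity is examined in \cite{BR26}. It is shown there that $c_\infty(u)=1$ is compatible with arbitrarily small and arbitrarily large values of $m(u)$, and a bound of Demailly type is obtained for toric functions whose indicator diagram is a lower set. This leaves the following problems.
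\begin{itemize}
\item How is $c_\infty$ related to Monge-Amp\`ere masses in the absence of symmetry?
\item Is $I(u)$ always a ray or empty, as it is when $n=1$? For a polynomial map $P:\C^n\to\C^q$ with $q<n$, does $|P|^{-2c}$ fail to be integrable at infinity for every $c$?
\item Do the openness, restriction and semicontinuity theorems of the local theory hold at infinity?
\end{itemize}
The second item is asked in \cite[Section 3]{BR26} and the third one is left open in the introduction of that paper.

\smallskip

Our answer to the first problem is that the relevant mass is that of the \emph{thickening}
$$
\us(z):=\max_{|a|\le1}u(z+a).
$$
This mass controls the dimensions of two spaces of polynomials,
\begin{align*}
\cP(u)&:=\{P\in\C[z],\ |P|^2e^{-2u}\text{ is integrable outside some compact set}\},\\
\cV(u)&:=\{P\in\C[z],\ |P|e^{-\us}\text{ is bounded}\}.
\end{align*}
The first one is the space of multipliers at infinity of \cite{BR26}.

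\begin{thmA}
For every $u\in\cL$,
$$
\dim\cP(u)\ \le\ \frac{m(\us)}{n!}\ \le\ \dim\cV(u).
$$
Moreover $c_\infty(\us)$ is finite if and only if $m(\us)>0$, and
$$
c_\infty(u)\ \ge\ c_\infty(\us)\ \ge\ \Big(\frac{n!}{m(\us)}\Big)^{1/n}.
$$
The constant $n!$ is optimal in each of these inequalities. If $\us-u$ is bounded, which holds whenever $u$ has bounded Laplacian, then $\us$ can be replaced by $u$ throughout.
\end{thmA}

When $u$ has bounded Laplacian, $\cP(u)$ is the Fock space of weight $e^{-2u}$. For $n=1$ the first statement is then a form of the Aharonov-Casher count of zero modes \cite{AC79}. We refer to \cite{BLY21} for earlier comparisons between the dimension of a Fock space and the Monge-Amp\`ere mass. For $ku$ with $k\to+\infty$, estimates of this kind belong to the theory of holomorphic Morse inequalities. Theorem A involves no such limit and has no error term.

The passage from analysis to algebra follows the scheme used for the local inequality in \cite{Dem09} and \cite[Section 4.2 and Appendix]{GT23}: masses are compared with those of algebraic models, and integrability is read on divisors. The new step is Theorem \ref{thm:alg}, which states that
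$$
h^0(X,K_X+\up A)\le \frac{A^n}{n!}\le h^0(X,\dn A)
$$
for every ample boundary $\Q$-divisor $A$ on an equivariant compactification $X$ of the group $\C^n$. The left inequality is an analogue of the Clifford-Severi inequality for irregular varieties \cite{Par05,Bar15}, whose proof uses the isogenies of an abelian variety. The group $\C^n$ has no isogeny of degree $>1$, and we use instead the Frobenius morphism of its reductions.

\smallskip

The other two problems are more elementary, and are treated in Section \ref{sec:interval}.

\begin{thmB}
For every $u\in\cL$ the set $I(u)$ is an open interval, possibly empty. If $n\ge2$, every interval $(a,b)$ with $0<a<b\le+\infty$ occurs, and for $n=2$ it occurs with $u$ real analytic. If $1\le q<n$ and $P:\C^n\to\C^q$ is a general polynomial map of degree $d>n/q$, then
$$
I(\log|P|)=(n/d,q),
$$
and $|P|^{-2c}$ is integrable on $\C^n$ for all $c$ in this interval.
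\end{thmB}

Thus openness holds, while both questions of the second item have a negative answer.

\begin{thmC}
Assume $n\ge2$. If $u\in\cL$ and $c_\infty(u)<+\infty$, then for almost every affine hyperplane $H$,
$$
c_\infty(u_{|H})\le c_\infty(u)-1/\sigma_u,
$$
with equality for $u=\Lambda$. The threshold $c_\infty$ is neither upper nor lower semicontinuous for locally uniform convergence, even among functions satisfying $\Lambda/4\le u\le3\Lambda+1$.
\end{thmC}

We do not determine the equality cases in Theorem A, and the method does not apply to weights of infinite type.

\section{Preliminaries}

We set $dd^c=\frac i\pi\partial\bar\partial$ and denote by $dV$ the Lebesgue measure. The symbol $O(1)$ stands for a function bounded on $\C^n$.

\subsection{Total masses}
Let $u\in\cL$ be locally bounded and fix $\sigma>\sigma_u$. Then $u-\sigma\Lambda$ extends to a $\sigma\omega_{FS}$-psh function on $\PP^n$, which is locally bounded outside the hyperplane at infinity $H_\infty$, and $m(u)$ is its non-pluripolar mass. By \cite[Proposition 1.6, Theorem 1.16]{BEGZ10}, the mixed masses of such functions are finite and decrease when the functions become more singular. Thus, for locally bounded $u,v\in\cL$,
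\begin{equation}\label{eq:comp}
u\le v+O(1)\ \Longrightarrow\ m(u)\le m(v),\qquad\text{and}\qquad\lim_{\e\to0^+}m(u+\e\Lambda)=m(u).
\end{equation}
The second assertion follows by expanding $(dd^cu+\e\,dd^c\Lambda)^n$.

\subsection{The thickening}

\begin{lem}\label{lem:thick}
Fix $u\in\cL$ and set $\sigma=\sigma_u$. Then $\us$ is a continuous function in $\cL$, with $u\le\us\le\sigma\Lambda+O(1)$, and
\begin{itemize}
\item[i)] $|\us(z+a)-\us(z)|\le\sigma\log(1+|a|)$ for all $z,a\in\C^n$;
\item[ii)] $\us\ge-\e\Lambda-O(1)$ for every $\e>0$;
\item[iii)] if $\Delta u$ is bounded then $\us-u$ is bounded.
\end{itemize}
\end{lem}

\begin{proof}
The function $M(z,r):=\max_{|a|\le r}u(z+a)$ is finite, and is convex and nondecreasing in $\log r$. Its slope at infinity equals $\sigma$ for every $z$. Hence
\begin{equation}\label{eq:M}
M(z,r)\le\us(z)+\sigma\log r\qquad\text{for }r\ge1 .
\end{equation}
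Since $\us(z+a)\le M(z,1+|a|)$, we obtain i) by symmetry. In particular $\us$ is continuous and $\us\le\sigma\Lambda+O(1)$. It is psh, being a continuous supremum of psh functions.

For $|z|\ge1$ we have $M(0,|z|)\le M(z,2|z|)\le\us(z)+\sigma\log(2|z|)$. As $M(0,r)=(\sigma+o(1))\log r$, this proves ii).

By \eqref{eq:M}, the functions $v_z(a):=u(z+a)-\us(z)$ satisfy $v_z\le\sigma\log^+|a|$, and their maximum on the closed unit ball is $0$. They therefore form a relatively compact subset of $L^1_{loc}$ \cite[Theorem 3.2.12]{Hor94}, so their mean values on the unit ball are bounded below by a constant $-C$. If $\Delta u\le C'$, then $v_z-C'|a|^2/4n$ is superharmonic, whence $v_z(0)\ge-C-C'/4n$. This is iii).
\end{proof}

\subsection{Approximation by translation invariant linear systems}
We need a global version of Demailly's approximation; compare \cite[Section 9]{BR26}. Thickening allows us to obtain pointwise bounds on both sides, together with invariance under translations.

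\begin{prop}\label{prop:approx}
Fix $u\in\cL$ and an integer $k\ge1$. Let $W_k$ be the space of entire functions $f$ such that $|f|e^{-k\us}(1+|z|)^{-2n-4}$ is bounded. Then $W_k$ is a finite dimensional space of polynomials, which is invariant under translations and contains the affine functions. If $(f_j)$ is a basis of $W_k$ and $w_k:=\frac1{2k}\log\sum_j|f_j|^2$, then
\begin{equation}\label{eq:approx}
\us-O(1)\le w_k\le\us+\frac{2n+4}{k}\Lambda+O(1).
\end{equation}
\end{prop}

\begin{proof}
The elements of $W_k$ are polynomials of bounded degree, by Liouville's theorem. Translation invariance follows from Lemma \ref{lem:thick}.i), and the assertion on affine functions from Lemma \ref{lem:thick}.ii) with $\e=1/k$. The upper bound in \eqref{eq:approx} is clear.

We prove the lower bound. The constants $C$ below may depend on $k$, but not on the point $x\in\C^n$. Let $\chi$ be a smooth function supported in the unit ball and equal to $1$ near $0$. Set $\chi_x=\chi(\cdot-x)$ and $\varphi=2k\us+2n\log|z-x|$. By H\"ormander's estimate \cite[Theorem 4.4.2]{Hor90} and Lemma \ref{lem:thick}.i), there is a solution of $\bar\partial v=\bar\partial\chi_x$ with
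$$
\int_{\C^n}\frac{|v|^2e^{-\varphi}}{(1+|z-x|^2)^2}\,dV\le\int_{\C^n}|\bar\partial\chi_x|^2e^{-\varphi}dV\le Ce^{-2k\us(x)} .
$$
The function $v$ is holomorphic near $x$, and the pole of $\varphi$ forces $v(x)=0$. Thus $F_x:=\chi_x-v$ is entire, $F_x(x)=1$, and
$$
\int_{\C^n}|F_x|^2e^{-2k\us}(1+|z-x|^2)^{-n-2}dV\le Ce^{-2k\us(x)} .
$$
The mean value inequality on unit balls, Lemma \ref{lem:thick}.i) and the bound $1+|z-x|\le(1+|z|)(1+|x|)$ give
$$
\|F_x\|:=\sup_{z}|F_x(z)|e^{-k\us(z)}(1+|z|)^{-n-2}\le Ce^{-k\us(x)}(1+|x|)^{n+2}.
$$
Let $(g_i)$ be a basis of the finite dimensional space of entire functions with $\|g\|<+\infty$. Expanding $F_x$ in this basis yields $1\le C\|F_x\|\max_i|g_i(x)|$, hence
$$
(1+|x|)^{n+2}\max_i|g_i(x)|\ge C^{-1}e^{k\us(x)} .
$$
The products $z^\alpha g_i$ with $|\alpha|\le n+2$ belong to $W_k$, so the lower bound follows.
\end{proof}

\section{Compactifications of the vector group}

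\subsection{An inequality of Severi type}

\begin{defi}
An \emph{additive compactification} of $\C^n$ is a smooth projective variety $X\supset\C^n$ such that the action of $\C^n$ by translations extends to $X$, and $D:=X\setminus\C^n$ is a divisor with simple normal crossings.
\end{defi}

We refer to \cite{HT99} for the geometry of these varieties. Each component of $D$ is invariant, since the group is connected. The vector fields $\partial_i=\partial/\partial z_i$ thus extend to sections of $T_X(-\log D)$.

We take $K_X=\dv(dz)$, where $dz=dz_1\wedge\cdots\wedge dz_n$. This divisor is supported on $D$. For an integral divisor $B$ supported on $D$, we identify $H^0(X,B)$ with the space of polynomials $P$ such that $\dv P+B\ge0$.

\begin{thm}\label{thm:alg}
Let $X$ be an additive compactification of $\C^n$, and let $A$ be an ample $\Q$-divisor supported on $D$. Then
$$
h^0(X,K_X+\up A)\le\frac{A^n}{n!}\le h^0(X,\dn A).
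$$
\end{thm}

The rest of this section is devoted to the proof.

\subsection{Reduction modulo $p$}
Choose a finitely generated subring $R\subset\C$ and a model $X_R$ of $X$ over $R$. After enlarging $R$ and inverting one element, we may assume the following.
\begin{itemize}
\item $R$ is smooth over $\Z$, and $X_R$ is smooth and projective over $R$.
\item $D$ extends to a relative simple normal crossing divisor, with complement $\mathbb A^n_R$, whose components have geometrically irreducible fibers.
\item $A$ is relatively ample, $\dv(dz)=K_X$ on each fiber, and the $\partial_i$ extend to relative vector fields tangent to $D$.
\item $h^0(K_X+\up A)$ and $h^0(\dn A)$ are constant on the fibers.
\end{itemize}
Let $X_s$ be the fiber over a closed point $s$. It is defined over a finite field $\kappa$, whose characteristic $p$ can be taken arbitrarily large. We keep the same notation for divisors on $X_s$.

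Fix $r\ge1$ such that $rA$ is integral. The divisors $\dn{pA}$ and $K_X+\up{pA}$ have the form $\ell rA+G$, where $\ell=\dn{p/r}$ and $G$ ranges over a finite set. By Serre vanishing over $R$, they have no higher cohomology on any fiber once $p$ is large. The Euler characteristic is constant in flat families, so
\begin{equation}\label{eq:RR}
h^0(X_s,B)=p^n\frac{A^n}{n!}+O(p^{n-1})\qquad\text{for }B=\dn{pA}\text{ and for }B=K_X+\up{pA},
\end{equation}
uniformly in $s$.

The next result is due to Hara \cite{Ha98} and Mehta-Srinivas \cite{MS97}. We recall its proof in the form that we need.

\begin{lem}\label{lem:hara}
If $p$ is large enough, the Cartier operator
$$
\mathcal C:H^0(X_s,K_X+\up{pA})\longrightarrow H^0(X_s,K_X+\up A)
$$
is surjective.
\end{lem}

\begin{proof}
Let $F$ be the Frobenius morphism of $X_s$, and consider the complex
$$
\mathcal E^\bullet:=F_*\big(\Omega^\bullet(\log D)(-\up{pA})\big),
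$$
with sheaves of cycles $Z^i$ and of boundaries $B^i$. The coefficients of $p\up A-\up{pA}$ lie in $[0,p-1]$. The logarithmic Cartier isomorphism therefore gives
$$
Z^i/B^i\simeq\mathcal H^i:=\Omega^i(\log D)(-\up A),
$$
see \cite[Lemma 3.3]{Ha98}. We use two vanishing statements.
\begin{itemize}
\item[a)] $H^j(\mathcal H^i)=0$ for $i+j<n$. This is Akizuki-Nakano vanishing for ample $\Q$-divisors \cite[Corollary 3.8]{Ha98}. It applies because $p>n$ and $(X_s,D)$ lifts to $W_2(\kappa)$, as $R$ is smooth over $\Z$.
\item[b)] $H^j(\mathcal E^i)=0$ for $j<n$ and $p$ large, by Serre duality and Serre vanishing over $R$.
\end{itemize}
We claim that $H^{n-i}(B^i)=0$ for $1\le i\le n$, and argue by descending induction, starting from $B^{n+1}=0$. The sequence $0\to Z^i\to\mathcal E^i\to B^{i+1}\to0$, together with b) and the induction hypothesis, gives $H^{n-i}(Z^i)=0$. The sequence $0\to B^i\to Z^i\to\mathcal H^i\to0$ and a) then give the claim.

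For $i=1$, the claim and the sequence $0\to\mathcal H^0\to\mathcal E^0\to B^1\to0$ show that
$$
F:H^n(X_s,-\up A)\to H^n(X_s,-\up{pA})
$$
is injective. The map $\mathcal C$ is its Serre dual.
\end{proof}

On the affine space the Cartier operator is explicit. Set $\theta:=(\partial_1\cdots\partial_n)^{p-1}$. In one variable, $\partial^{p-1}z^{m}$ equals $-z^{m-p+1}$ if $m\equiv-1 \bmod p$, and vanishes otherwise. Consequently
\begin{equation}\label{eq:cartier}
\mathcal C(P\,dz)=Q\,dz,\qquad\text{where }Q^p=(-1)^n\,\theta P .
\end{equation}

\subsection{Proof of Theorem \ref{thm:alg}}

\begin{lem}\label{lem:nil}
Let $T_1,\dots,T_n$ be commuting endomorphisms of a finite dimensional vector space $M$, with $T_i^p=0$. Then
$$
p^n\dim\big((T_1\cdots T_n)^{p-1}M\big)\le\dim M\le p^n\dim\Big(\bigcap_i\ker T_i\Big).
$$
\end{lem}

\begin{proof}
The Jordan blocks of $T_n$ have size at most $p$, so
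$$
p\dim(T_n^{p-1}M)\le\dim M\le p\dim\ker T_n.
$$
The subspaces $T_n^{p-1}M$ and $\ker T_n$ are stable under $T_1,\dots,T_{n-1}$, and we conclude by induction on $n$.
\end{proof}

Let $B$ be an integral divisor supported on $D$. A vector field tangent to $D$ does not decrease the order of a rational function along a component of $D$. Hence $H^0(X_s,B)\subset\kappa[z]$ is stable under the commuting operators $\partial_i$. These satisfy $\partial_i^p=0$, so Lemma \ref{lem:nil} applies.

Take first $M=H^0(X_s,K_X+\up{pA})$. By Lemma \ref{lem:hara} and \eqref{eq:cartier}, $\theta M$ is the set of $p$-th powers of elements of $H^0(X_s,K_X+\up A)$. As $\kappa$ is perfect, these two spaces have the same dimension. Therefore
\begin{equation}\label{eq:left}
p^n\,h^0(X,K_X+\up A)\le h^0(X_s,K_X+\up{pA}).
\end{equation}

Take next $M=H^0(X_s,\dn{pA})$. A polynomial killed by all the $\partial_i$ is a $p$-th power $Q^p$. If $Q^p\in M$ then $p\dv Q+pA\ge0$, that is, $Q\in H^0(X_s,\dn A)$. Therefore
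\begin{equation}\label{eq:right}
h^0(X_s,\dn{pA})\le p^n\,h^0(X,\dn A).
\end{equation}
We divide \eqref{eq:left} and \eqref{eq:right} by $p^n$ and let $p\to+\infty$. The theorem follows from \eqref{eq:RR}. \qed

\section{The mass inequalities}

We now prove Theorem A. We fix $u\in\cL$, and use the auxiliary spaces
$$
\cV_\e(u):=\{P\in\C[z],\ \log|P|\le\us+\e\Lambda+O(1)\},\qquad\cV^+(u):=\bigcap_{\e>0}\cV_\e(u).
$$
They are finite dimensional, so $\cV^+(u)=\cV_\e(u)$ for $\e$ small enough. They are invariant under translations by Lemma \ref{lem:thick}.i), hence under differentiation.

\subsection{Algebraic models}

\begin{prop}\label{prop:main}
One has $\dim\cP(u)\le m(\us)/n!\le\dim\cV^+(u)$.
\end{prop}

\begin{proof}
\emph{Step 1: a compactification.} Fix $k\ge1$ and a basis $f_0,\dots,f_N$ of the space $W_k$ of Proposition \ref{prop:approx}, beginning with $1,z_1,\dots,z_n$. The map $[f_0:\cdots:f_N]$ embeds $\C^n$ as a closed subvariety of the chart $\{x_0\neq0\}$ of $\PP^N$. Let $Y$ be its closure in $\PP^N$. Translations act linearly on $W_k$, so their action extends to $Y$.

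Let $\pi:X\to Y$ be a functorial log resolution of $Y$ and of its hyperplane section $\{x_0=0\}$. It is an isomorphism over $\C^n$ and the action lifts to $X$ \cite[Proposition 3.9.1, Theorems 3.35 and 3.36]{Kol07}. Thus $X$ is an additive compactification.

The divisor $H:=\pi^*\{x_0=0\}=\sum_Eh_EE$ is effective, its support is exactly $D$, and $\cO_X(H)$ is generated by the sections $f_j$. The form $k\,dd^cw_k$ is the pull-back of the Fubini-Study form, so
$$
m(w_k)=H^n/k^n .
$$

Every line bundle on $\C^n$ is algebraically trivial, so there is an ample divisor $B$ supported on $D$. For rational numbers $0<\eta\ll\delta\ll1$, set
$$
A:=(1/k+\delta)H+\eta B .
$$
This divisor is ample because $H$ is nef. Since $H$ has full support in $D$, the difference $A-H/k$ is effective, with small coefficients. Hence $A\ge H/k$ and $\dn A=\dn{H/k}$.

\smallskip

\emph{Step 2: the two inclusions.} Fix $P\in\cP(u)\setminus\{0\}$. As $u\le w_k+O(1)$, the measure $|P|^2e^{-2w_k}dV$ has finite mass near $D$. Near a general point of a component $E=\{t=0\}$ of $D$, its density with respect to a smooth volume form on $X$ is comparable to
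$$
|t|^{2(\ord_EP+\ord_E(dz)+h_E/k)} .
$$
Thus $\ord_EP+\ord_E(dz)+h_E/k>-1$. The first two terms are integers, so $\dv P+K_X+\up{H/k}\ge0$. This shows that
$$
\cP(u)\subset H^0(X,K_X+\up A).
$$

If $P\in H^0(X,\dn A)$, then $P^k\in H^0(X,H)$. Since the $f_j$ generate $\cO_X(H)$, we obtain $|P|^{2k}\le C\sum_j|f_j|^2$, that is, $\log|P|\le w_k+O(1)$. By \eqref{eq:approx},
$$
H^0(X,\dn A)\subset\cV_{\e_k}(u),\qquad\e_k:=(2n+4)/k .
$$

\emph{Step 3: conclusion.} We apply Theorem \ref{thm:alg} and let $\eta,\delta\to0$. This gives
$$
\dim\cP(u)\le\frac{m(w_k)}{n!}\le\dim\cV_{\e_k}(u).
$$
By \eqref{eq:comp} and \eqref{eq:approx} we have $m(\us)\le m(w_k)\le m(\us+\e_k\Lambda)$, so $m(w_k)\to m(\us)$. It remains to let $k\to+\infty$.
\end{proof}

\subsection{Positive mass forces growth}

\begin{lem}\label{lem:growth}
If $m(\us)>0$, there is $\delta>0$ such that $\us\ge\delta\Lambda-O(1)$.
\end{lem}

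\begin{proof}
By Proposition \ref{prop:main}, the space $\cV^+(ku)$ has dimension at least $k^nm(\us)/n!$. It consists of polynomials of degree at most $k\sigma_u$. Its dimension is the number of leading monomials of its elements for the graded lexicographic order. Only $O(k^{n-1})$ monomials of degree at most $k\sigma_u$ omit one of the variables. For $k$ large, some $P\in\cV^+(ku)$ thus has a leading monomial $z^\gamma$ with all $\gamma_i\ge1$.

Differentiating $P$, we find elements of $\cV^+(ku)$ with leading monomials $1,z_1,\dots,z_n$. These span the affine functions. Hence $\Lambda\le k\us+\Lambda/2+O(1)$, and $\delta=1/2k$ is suitable.
\end{proof}

\subsection{Proof of Theorem A}
The first inequality is contained in Proposition \ref{prop:main}. For the second one we may assume that $m(\us)>0$. Lemma \ref{lem:growth} then shows that $\cV^+((1-\eta)u)\subset\cV(u)$ for $0<\eta<1$. Thus
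$$
\dim\cV(u)\ge(1-\eta)^n\,m(\us)/n!,
$$
and we let $\eta\to0$.

Since $u\le\us$ we have $I(u)\subset I(\us)$, so $c_\infty(u)\ge c_\infty(\us)$. If $c\in I(\us)$ then $1\in\cP(c\us)$. Now $(\us)^\sharp=\us+O(1)$ by Lemma \ref{lem:thick}.i), so the first inequality and \eqref{eq:comp} give $c^nm(\us)\ge n!$. This proves the lower bound on $c_\infty(\us)$, and shows that $m(\us)>0$ whenever $c_\infty(\us)$ is finite. Conversely, if $m(\us)>0$ then $c_\infty(\us)\le n/\delta$ by Lemma \ref{lem:growth}.

The last assertion of the theorem follows from Lemma \ref{lem:thick}.iii) and \eqref{eq:comp}. Optimality is shown by the next example. \qed

\begin{exa}
The function $u=\frac a2\sum_j\log(1+|z_j|^2)$, $a>0$, has bounded Laplacian, and $m(u)=n!\,a^n$. The space $\cP(u)$ is spanned by the monomials $z^\alpha$ with all $\alpha_j<a-1$, and $\cV(u)$ by those with all $\alpha_j\le a$. The dimension inequalities read
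$$
(\up a-1)^n\le a^n\le(\dn a+1)^n .
$$
The first one becomes sharp when $a$ decreases to a positive integer, and the second one when $a$ increases to it. Moreover $c_\infty(u)=1/a$, so that $c_\infty(u)^nm(u)=n!$.
\end{exa}

\begin{exa}
Let $P=(P_1,\dots,P_q)$ be a nonzero polynomial map and $u=\log|P|$. All norms on the polynomials of a given degree are equivalent, so
$$
\us=\tfrac12\log\sum_{j,\alpha}|\partial^\alpha P_j|^2+O(1).
$$
By Crofton's formula, $m(\us)$ is the number of common zeros in $\C^n$ of $n$ general linear combinations of the derivatives $\partial^\alpha P_j$. If $|P|^{-2c}$ is integrable at infinity, this number is therefore at least $n!/c^n$.
\end{exa}

\section{The set of integrability exponents}\label{sec:interval}

In this section we prove Theorems B and C. Fix $u\in\cL$ and set $\sigma=\sigma_u$. Near a point of $H_\infty$ we use coordinates $w=(w_0,w')$ with $z=(1,w')/w_0$, after permuting the $z_j$ if necessary. The function $v:=u+\sigma\log|w_0|$ is locally bounded above, so it extends to a psh function across $H_\infty=\{w_0=0\}$, and
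\begin{equation}\label{eq:chart}
e^{-2cu}dV(z)=|w_0|^{2(c\sigma-n-1)}e^{-2cv}dV(w).
\end{equation}
Since $H_\infty$ is compact, $c\in I(u)$ if and only if \eqref{eq:chart} is integrable near each point of $H_\infty$. In particular every $c\in I(u)$ satisfies $c\sigma>n$.

\subsection{Openness}
The set $I(u)$ is convex by H\"older's inequality. Fix $c\in I(u)$ and a point of $H_\infty$. We may assume that $v\le0$ and $|w_0|\le1$ near this point. Choose an integer $N>c\sigma$ and set
$$
\varphi_t:=tv+(N+n+1-t\sigma)\log|w_0| .
$$
The density in \eqref{eq:chart} for the exponent $t$ is $|w_0^N|^2e^{-2\varphi_t}$, and $\varphi_c$ is psh. By the strong openness theorem \cite{GZ15}, there is $\e>0$ such that $|w_0^N|^2e^{-2(1+\e)\varphi_c}$ is integrable near our point. Both coefficients of $\varphi_c$ are positive, so $\varphi_t\ge(1+\e)\varphi_c$ for all $t$ close to $c$. By compactness of $H_\infty$, such $t$ belong to $I(u)$. Thus $I(u)$ is an open interval.

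\subsection{Bounded intervals}
The following three examples complete the proof of Theorem B.

\begin{exa}
Assume $n\ge2$, fix $0<a<b\le+\infty$, and set
$$
u=\frac1b\log|z_1|+\Big(\frac na-\frac1b\Big)\Lambda,
$$
the first term being omitted if $b=+\infty$. Here $\sigma=n/a$. For $b<+\infty$, the function $v$ is bounded except along the closure of $\{z_1=0\}$, where it has a logarithmic pole with coefficient $1/b$. This hyperplane meets $H_\infty$ transversally, so \eqref{eq:chart} gives $I(u)=(a,b)$.
\end{exa}

\begin{exa}
Let $P_1,\dots,P_q$ be general polynomials of degree $d$, with $q<n$. By Bertini's theorem, the closures of their zero sets form with $H_\infty$ a simple normal crossing divisor. These $q$ hypersurfaces have a common point on $H_\infty$, because $q<n$. Near such a point, in suitable coordinates, the density \eqref{eq:chart} for $u=\log|P|$ is comparable to
$$
|w_0|^{2(cd-n-1)}\big(|w_1|^2+\cdots+|w_q|^2\big)^{-c}.
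$$
It is integrable if and only if $n/d<c<q$. At every other point of $\PP^n$, one or both of the two factors are absent. Hence $I(\log|P|)=(n/d,q)$, and $|P|^{-2c}\in L^1(\C^n)$ for $c$ in this interval.
\end{exa}

Poles are not needed for $I(u)$ to be bounded, as we now show.

\begin{exa}
Fix $0<\beta<\alpha$ and consider on $\C^2$ the real analytic psh function
$$
u=\alpha\log f+\beta\Lambda,\qquad f:=\big(|z_1|^2+|z_1z_2-1|^2\big)^{1/2}.
$$
Set $\rho=1+|z_2|$ and $g=\max(1,\rho|z_1|)$. Then $f\le Cg$ everywhere, and $f$ is comparable to $g$ outside
$$
T:=\{|z_1z_2-1|\le1/2,\ |z_1|\le|z_2|\}.
$$
So $c\in I(u)$ if and only if $g^{-2c\alpha}e^{-2c\beta\Lambda}$ is integrable on $\C^2$ and $e^{-2cu}$ is integrable on $T$.

For the first condition we integrate in $z_1$, splitting at $|z_1|=1/\rho$ and $|z_1|=\rho$. The integral is finite only if $c(\alpha+\beta)>1$. In that case it is comparable, up to a factor at most $\log(2\rho)$, to
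$$
\rho^{-2-2c\beta}+\rho^{2-2c(2\alpha+\beta)} .
$$
Integrating in $z_2$, we find that the first condition is $c(2\alpha+\beta)>2$.

On $T$ we use the coordinates $\zeta=z_1z_2-1$ and $z_2$. With $R=|z_2|$, we have $f\asymp R^{-1}+|\zeta|$ and $dV=R^{-2}dV(\zeta)\,dV(z_2)$. The second condition is the finiteness of
$$
\int_1^{+\infty}R^{-1-2c\beta}\int_{|\zeta|\le1/2}(R^{-1}+|\zeta|)^{-2c\alpha}dV(\zeta)\,dR .
$$
The inner integral is $O(\log(2R))$ if $c\alpha\le1$, and is comparable to $R^{2c\alpha-2}$ otherwise. The second condition is thus $c(\alpha-\beta)<1$. Therefore
$$
I(u)=\Big(\frac2{2\alpha+\beta},\ \frac1{\alpha-\beta}\Big).
$$
Any $(a,b)$ with $b<+\infty$ is obtained by taking $3\alpha=2/a+1/b$ and $3\beta=2/a-2/b$. The rays are given by the multiples of $\Lambda$.
\end{exa}

\subsection{Restriction to hyperplanes}
Fix $c\in I(u)$ and a compact set $K$ outside which $e^{-2cu}$ is integrable. The function
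$$
G:=\mathbf 1_{\C^n\setminus K}\,(1+|z|^2)^{n+1}e^{-2cu}
$$
is integrable with respect to $\omega_{FS}^n$. By unitary invariance, $\int G\,\omega_{FS}^n$ is the average of $\int_HG\,\omega_{FS}^{n-1}$ over all hyperplanes $H$ of $\PP^n$. On a fixed affine hyperplane, $\omega_{FS}^{n-1}$ is comparable to $(1+|z|^2)^{-n}dV_H$. Thus, for almost every $H$,
$$
\int_{H\setminus K}(1+|z|^2)\,e^{-2cu}\,dV_H<+\infty .
$$
Since $e^{2u/\sigma}\le C(1+|z|^2)$ and $c>n/\sigma$, we get $c-1/\sigma\in I(u_{|H})$. Letting $c$ tend to $c_\infty(u)$ along a sequence in $I(u)$ proves the inequality of Theorem C. For $u=\Lambda$ both sides are equal to $n-1$.

\subsection{Failure of semicontinuity}
The functions
$$
u_j:=\max(\Lambda,\,2\Lambda-j),\qquad v_j:=\max\big(\Lambda+2\log|1-z_1/j|,\ \Lambda/4\big),\qquad j\ge1,
$$
lie between $\Lambda/4$ and $3\Lambda+1$, and converge locally uniformly to $\Lambda$. We have $c_\infty(u_j)=n/2<n=c_\infty(\Lambda)$, so lower semicontinuity fails.

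Write $z=(z_1,z')$. On the set $\{|z'|\ge j,\ |z_1-j|\le|z'|^{-3/8}\}$ we have $v_j\le\frac14\log|z'|+C_j$. The integral of $e^{-2cv_j}$ over this set is therefore at least a positive multiple of
$$
\int_j^{+\infty}R^{-c/2-3/4+2n-3}\,dR,
$$
which diverges for $c\le4n-11/2$. Hence $c_\infty(v_j)\ge4n-11/2>n$ for all $j$, and upper semicontinuity fails as well. This completes the proof of Theorem C.

\end{document}
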